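\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\vGBS}{\textit{vGBS}}

\title{A short construction of the abelian JSJ decomposition
of graphs of free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \vGBS{} group is the fundamental group of a finite graph of finitely
generated free abelian groups. Beeker showed that its abelian JSJ
decomposition is obtained from the defining graph by expanding some vertices
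and collapsing some edges. We give a short proof, which uses only Bass-Serre
theory and the invariant line of a polycyclic group acting on a tree. We also
recover the explicit list of edges to collapse, with one correction, and the
computability of the decomposition.
\end{abstract}

\section{Introduction}

JSJ decompositions take their name from the work of Jaco, Shalen and Johannson
on $3$-manifolds. Versions for groups are due to Kropholler, Sela, Rips and
Sela, Dunwoody and Sageev, and Fujiwara and Papasoglu, among others. We refer
to Guirardel and Levitt \cite{GL} for this history, and we use their
definition. For graphs of free abelian groups, the JSJ decomposition over
abelian groups was determined by Beeker \cite{Be}. The purpose of this paper is
to give a simpler proof of his theorem.

A \emph{decomposition} of a group $G$ is a finite graph of groups with
fundamental group $G$. As in \cite{Be}, its edge groups are required to be
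finitely generated free abelian. Allowing all abelian edge groups makes no
difference to the results (remark \ref{allabelian}). If the vertex groups are
also finitely generated free abelian, we speak of a \vGBS{} decomposition and of
a \vGBS{} group.

A subgroup is \emph{elliptic} in a decomposition if it fixes a vertex of the
Bass-Serre tree, and \emph{universally elliptic} if it is elliptic in all
decompositions. An edge is universally elliptic if its group is, and a
decomposition is universally elliptic if all its edges are. A \emph{JSJ
decomposition} is a universally elliptic decomposition whose vertex groups are
elliptic in every universally elliptic decomposition.

Let $\Gamma$ be a \vGBS{} decomposition of $G$. Contracting edges one at a time,
we first make it \emph{reduced}: the group of an edge which is not a loop has
index at least $2$ in both vertex groups. For a vertex $v$, let
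$\tilde G_v\subset G_v$ be generated by the groups of the edges adjacent to $v$.
A \emph{hyperplane} of a free abelian group is a subgroup with quotient $\Z$.
Three local changes are involved.

\begin{itemize}
\item If $H$ is a hyperplane of $G_v$ containing $\tilde G_v$, then
$G_v\simeq H\times\Z$ is an HNN extension of $H$ over itself. To \emph{expand}
$v$ over $H$ is to replace $v$ by this HNN extension. When $G_v/\tilde G_v$ is
virtually $\Z$, there is exactly one choice for $H$.

\item A \emph{$1-1$ loop} is a loop $e$ at a vertex $v$ whose two inclusion maps
are onto. It may be collapsed to a vertex with group
$\Pi_e=G_v\rtimes_\varphi\Z$. The automorphism $\varphi$ is the \emph{modulus}
of $e$.

\item A \emph{$2-2$ edge} is an edge $e$ with distinct endpoints $v,v'$ such
that $G_e$ has index $2$ in $G_v$ and in $G_{v'}$. It may be collapsed to a
vertex with group $\Pi_e=G_v\ast_{G_e}G_{v'}$.
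\end{itemize}

\begin{theorem}[{\cite[theorem 1.1]{Be}}]\label{main}
Let $\Gamma$ be a reduced \vGBS{} decomposition of $G$. Expand every vertex $v$
such that $G_v/\tilde G_v$ is virtually $\Z$, and collapse every $1-1$ loop and
every $2-2$ edge which is not universally elliptic. The result is a JSJ
decomposition of $G$ over abelian groups.
\end{theorem}

The preliminary reduction is implicit in the statement in \cite{Be}, and it is
needed. A circle with two edges, with all groups $\Z$ and all inclusions the
identity, is unaffected by these changes, but is not a JSJ decomposition of
$\Z^2$.

The next theorem says which edges are collapsed. An edge is \emph{adjacent} to
$e$ if it is different from $e$ and shares a vertex with it.

\begin{theorem}\label{explicit}
Let $\Gamma$ be a reduced \vGBS{} decomposition.
\begin{enumerate}
\item A $2-2$ edge $e$ with endpoints $v,v'$ fails to be universally elliptic if
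and only if $G_e$, $G_v$ and $G_{v'}$ have a common hyperplane containing the
groups of the adjacent edges.
\item A $1-1$ loop at $v$ with modulus $\varphi$ fails to be universally
elliptic if and only if $G_v$ has a basis $(x,h_1,\dots,h_{n-1})$ such that
$\langle h_1,\dots,h_{n-1}\rangle$ contains the groups of the adjacent edges,
and the matrix of $\varphi$ has one of the forms
\begin{enumerate}
\item $\begin{pmatrix}1&0\\ p&M\end{pmatrix}$ with $M$ of finite order,
\item $\begin{pmatrix}-1&0\\ p&M\end{pmatrix}$ with $M^2=Id$.
\end{enumerate}
\end{enumerate}
\end{theorem}

This is the description in \cite[theorems 1.2 and 1.3]{Be}, except that form (b)
appears there with $M=Id$. That condition is too restrictive, as
$\Z^2\rtimes_{-Id}\Z$ shows (see section \ref{sec11}). All our references to
\cite{Be} are to the arXiv version.

The other results of \cite{Be} follow, with the same correction.

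\begin{corollary}\label{polycyclic}
If $e$ is a $2-2$ edge, the JSJ decomposition of $\Pi_e$ is trivial. That of
$\Z^n\rtimes_\varphi\Z$ is trivial if $\varphi$ has form (a) or (b) in some
basis, and is the defining HNN extension otherwise.
\end{corollary}

\begin{corollary}\label{bounded}
Let $n\in\N$. In any abelian JSJ decomposition of a \vGBS{} group, collapse the
edges whose group has rank $>n$. The result is a JSJ decomposition over free
abelian groups of rank $\leq n$.
\end{corollary}

We show in section \ref{secalgo} that the decomposition of theorem \ref{main} is
computable.

The only earlier proof of theorem \ref{main} that we know is the one in
\cite{Be}. It examines centralizers for each type of edge and for each type of
adjacent pair. It then classifies the groups $\Pi_e$ and their splittings, and
converts $2-2$ edges into loops before proving maximality. We replace this by
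two observations. First, a connected subgraph whose edges are all non-elliptic
in a given tree has polycyclic fundamental group, so it is a single edge by a
count of valences (proposition \ref{isolated}). Second, a polycyclic subgroup
which is not elliptic in some universally elliptic tree acts with the same kernel
on all its axes (lemma \ref{kernel}). Theorem \ref{main} follows from these and
the standard lemma \ref{axis}. In particular its proof does not use sections
\ref{sec22} and \ref{sec11}.

The first observation builds on a familiar idea: the commensurator of a
hyperbolic element preserves its axis. Forester uses it for generalized
Baumslag-Solitar groups \cite[section 2]{Fo}, and Beeker uses the version for
centralizers \cite[proposition 3.1]{Be}. Here it is applied to a whole subgraph
at once. Axes of slender groups are a basic tool in \cite{DS,GL}.

\section{Preliminaries}

We use Bass-Serre theory \cite{Se} freely. Actions on trees are without
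inversions. A \emph{$G$-tree} is the Bass-Serre tree of a decomposition of $G$.
Throughout, $\Gamma$ is a reduced \vGBS{} decomposition of $G$ and $T$ is its
tree. We write $D_\infty$ for the infinite dihedral group. The following lemma is
well known.

\begin{lemma}\label{axis}
Let $P$ be a polycyclic group acting on a tree $S$ and fixing no vertex.
\begin{enumerate}
\item There is a $P$-invariant line, the \emph{axis} of $P$, which lies in every
$P$-invariant subtree. Let $K_S(P)$ be the kernel of the action of $P$ on this
line.
\item The quotient $P/K_S(P)$ is $\Z$ or $D_\infty$, and $K_S(P)$ contains every
elliptic normal subgroup of $P$.
\item If $P$ is free abelian, it acts on its axis by translations, and its
elliptic elements form the hyperplane $K_S(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length of a series with cyclic factors. Write
$P=\langle Q,g\rangle$ with $Q$ normal and of smaller length. If $Q$ is not
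elliptic, its axis is unique, hence $P$-invariant. If $Q$ is elliptic, then $g$
preserves the fixed subtree of $Q$ and fixes no vertex in it. So $g$ has an axis
in this subtree, and this axis is $P$-invariant.

In both cases $P$ acts on a line with no fixed point, and therefore through $\Z$
or $D_\infty$. The line is then the axis of a hyperbolic element of $P$, so it
lies in every $P$-invariant subtree. This applies in particular to the fixed
subtree of an elliptic normal subgroup. The last point holds because $D_\infty$
is not abelian.
\end{proof}

A non-elliptic subgroup of $P$ has the same axis as $P$. The group $K_S(P)$ fixes
an edge, so it is abelian when $S$ is a $G$-tree.

If $e$ is a $1-1$ loop or a $2-2$ edge, then $\Pi_e$ is torsion-free and
polycyclic. Its axis in $T$ is the Bass-Serre tree of $e$, and $K_T(\Pi_e)=G_e$.
If $S$ is the tree obtained by expanding $v$ over $H$, then $K_S(G_v)=H$.

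\section{Universally elliptic edges}

\begin{proposition}\label{isolated}
Let $e$ be an edge of $\Gamma$ which is not universally elliptic. Then $e$ is a
$1-1$ loop or a $2-2$ edge, and all edges adjacent to $e$ are universally
elliptic.
\end{proposition}

\begin{proof}
Fix a $G$-tree $S$ in which $G_e$ is not elliptic. Consider the union of the
edges of $\Gamma$ whose groups are not elliptic in $S$, and let $\Delta$ be the
connected component containing $e$. Let $Y\subset T$ be the Bass-Serre tree of
$\Delta$, and let $P=\pi_1(\Delta)$ be its stabilizer.

For each vertex $y$ of $Y$, the abelian group $G_y$ has an axis in $S$. Two
neighbouring vertices give the same axis, namely that of the stabilizer of the
edge joining them. So this axis is a line $\ell$ independent of $y$, and $P$
preserves $\ell$. The kernel of the action of $P$ on $\ell$ is finitely generated
abelian, and the image embeds in $D_\infty$. Hence $P$ is polycyclic.

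By lemma \ref{axis}, $P$ preserves a point or a line $L\subset Y$. Each edge of
$\Delta$ contributes at least $2$ to the valence of a vertex of $Y$ lying over
one of its endpoints. Indeed a loop contributes the sum of two indices, and any
other edge contributes one index, which is at least $2$ because $\Gamma$ is
reduced. Since $Y/P$ is finite, the distance to $L$ is bounded on $Y$. If
$Y\neq L$, a vertex farthest from $L$ would have valence $1$. So $Y=L$, and all
valences equal $2$. It follows that $e$ is the only edge of $\Delta$, and that it
is a $1-1$ loop or a $2-2$ edge.

Let $f$ be adjacent to $e$ at a vertex $v$, and suppose that $f$ is not
universally elliptic. By what we have just proved, applied to $f$, the group
$G_f$ has finite index in $G_v$. As $G_v$ is not elliptic in $S$, neither is
$G_f$. So $f$ lies in $\Delta$, a contradiction.
\end{proof}

\begin{remark}\label{allabelian}
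The finite generation of the edge stabilizers of an arbitrary $G$-tree is used
only once in this paper, to see that the kernel $K$ of the action of $P$ on
$\ell$ is finitely generated. This remains true if $K$ is only known to be
abelian. For each vertex $y$ of $Y$, the group $KG_y$ has finite index in $P$
and centralizes $K\cap G_y$. The subtree of $Y$ fixed by $K\cap G_y$ is thus
invariant under a cocompact group, so it is all of $Y$ by the argument with a
farthest vertex. Therefore $K\cap G_y$ does not depend on $y$, and the abelian
group $K/(K\cap G_y)$ acts freely on $Y$. This quotient is cyclic, so $K$ is
finitely generated. Our results therefore also hold over the class of all
abelian subgroups.
\end{remark}

The next lemma is the common starting point for the two parts of theorem
\ref{explicit}.

\begin{lemma}\label{criterion}
A $1-1$ loop or $2-2$ edge $e$ fails to be universally elliptic if and only if
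$\Pi_e$ acts on a line in such a way that $G_e$ is not elliptic, and the kernel
$K$ is abelian and contains the groups of the adjacent edges.
\end{lemma}

\begin{proof}
If $G_e$ is not elliptic in a $G$-tree $S$, take the axis of $\Pi_e$ in $S$. The
vertex groups of $e$ act on it by translations. The adjacent edge groups are
subgroups of these, and are elliptic by proposition \ref{isolated}. So they act
trivially.

Conversely, such an action decomposes $\Pi_e$ as a graph of groups with all edge
groups equal to $K$. The group $K$ is finitely generated free abelian, since
$\Pi_e$ is torsion-free and polycyclic. Substitute this graph of groups for $e$
in $\Gamma$, attaching the adjacent edges at any of its vertices. We obtain a
decomposition of $G$ in which $G_e$ is not elliptic.
\end{proof}

\section{\texorpdfstring{Edges of type $2-2$}{Edges of type 2-2}}\label{sec22}

Let $e$ be a $2-2$ edge, and write $\Pi_e=A\ast_CB$ with $C=G_e$. The subgroup
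$C$ is central, and $\Pi_e/C\simeq D_\infty$.

\begin{proof}[Proof of theorem \ref{explicit}, part 1]
Consider an action as in lemma \ref{criterion}. The image of $K$ in $\Pi_e/C$ is
an abelian normal subgroup of $D_\infty$, so it contains no involution. The
elements of $A\setminus C$ and $B\setminus C$ map to involutions. Hence
$K\cap A=K\cap C=K\cap B$. This group contains the adjacent edge groups, and it
is a hyperplane of $A$, $B$ and $C$ by lemma \ref{axis}.

Conversely, let $H$ be a common hyperplane containing the adjacent edge groups.
For suitable generators $a$ of $A/H$ and $b$ of $B/H$, the quotient $\Pi_e/H$ is
the Klein bottle group
\[
\langle a,b\mid a^2=b^2\rangle=\langle ab^{-1}\rangle\rtimes\langle a\rangle .
\]
Sending $a$ and $b$ to $1$ defines a morphism $\Pi_e\to\Z$ which is non-trivial
on $C$. Its kernel $K$ is abelian, because $H$ is central and $K/H$ is cyclic.
Apply lemma \ref{criterion} to the corresponding action by translations.
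\end{proof}

The existence of a common hyperplane is easy to test. The following test appears
in \cite[section 8]{Be}.

\begin{lemma}\label{test}
Let $E$ be a subgroup of $C$, and let $\bar E/E$ be the torsion subgroup of
$C/E$. Then $A$, $B$ and $C$ have a common hyperplane containing $E$ if and only
if $A/\bar E$ and $B/\bar E$ are torsion-free.
\end{lemma}

\begin{proof}
Such a hyperplane $H$ contains $\bar E$. Since $H/\bar E$ and $A/H$ are
torsion-free, so is $A/\bar E$, and likewise $B/\bar E$.

For the converse we may factor out $\bar E$ and assume that it is trivial. We use
additive notation. Take $a\in A\setminus C$ and $b\in B\setminus C$. As $A$ and
$B$ are torsion-free, $2a$ and $2b$ are non-zero in $C/2C$. So they are equal or
linearly independent there, and some linear form on $C/2C$ takes the value $1$ on
both. Lift it to a morphism $f:C\to\Z$. The extensions $A\to\frac12\Z$ and
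$B\to\frac12\Z$ of $f$ take no integer value outside $C$. They therefore have the
same kernel as $f$, and this is a common hyperplane.
\end{proof}

\section{\texorpdfstring{Loops of type $1-1$}{Loops of type 1-1}}\label{sec11}

Let $e$ be a $1-1$ loop, and write $\Pi_e=A\rtimes_\varphi\langle t\rangle$ with
$A=G_e$.

\begin{proof}[Proof of theorem \ref{explicit}, part 2]
Consider an action as in lemma \ref{criterion}. Then $H=K\cap A$ is a
$\varphi$-invariant hyperplane containing the adjacent edge groups. Write
$A=\langle x\rangle\times H$, so that $x$ acts as a non-trivial translation.

If $t$ acts as a translation, possibly trivial, then $\varphi(x)\in xH$, and $K$
contains an element $x^mt^k$ with $k\geq1$. As $K$ is abelian, $\varphi^k$ is the
identity on $H$. This is form (a). If $t$ acts as a reflection, then
$\varphi(x)\in x^{-1}H$ and $t^2\in K$. So $\varphi^2$ is the identity on $H$.
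This is form (b).

Conversely, given a basis as in the theorem, set
$H=\langle h_1,\dots,h_{n-1}\rangle$. In case (a), let $k$ be the order of $M$ and
take $K=\langle H,xt^k\rangle$, as in \cite[lemma 5.3]{Be}. Since
$\Pi_e/H\simeq\Z^2$ has basis $(x,t)$, the group $K$ is normal with quotient
$\Z$. In case (b), take $K=\langle H,t^2\rangle$. Since
$\Pi_e/H=\langle x,t\mid txt^{-1}=x^{-1}\rangle$, the group $K$ is normal with
quotient $D_\infty$. In both cases $K$ is abelian and $x$ has infinite order
modulo $K$, so lemma \ref{criterion} applies.
\end{proof}

\begin{example}
Let $G=\langle x,h\rangle\rtimes_{-Id}\langle t\rangle$, where
$\langle x,h\rangle\simeq\Z^2$. The subgroup $K=\langle h,t^2\rangle\simeq\Z^2$ is
normal with quotient $D_\infty$, and $x$ is hyperbolic in the amalgam
\[
G=\langle h,t\rangle\ast_K\langle h,xt\rangle .
\]
So the defining loop is not universally elliptic. However $-Id$ is not covered by
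\cite[theorem 1.2]{Be}, where all the $2\times2$ matrices listed have $1$ as an
eigenvalue. The proof of \cite[lemma 5.2]{Be} takes an elliptic stable letter to
commute with $H$, whereas only its square has to.
\end{example}

\section{\texorpdfstring{JSJ decomposition of \vGBS{} groups}{JSJ decomposition of vGBS groups}}

\begin{lemma}\label{kernel}
Let $P\subset G$ be a polycyclic subgroup, and let $S,S'$ be $G$-trees in which
$P$ is not elliptic. If $K_S(P)$ is elliptic in $S'$, then $K_S(P)=K_{S'}(P)$.
\end{lemma}

\begin{proof}
By lemma \ref{axis}, $K_S(P)\subset K_{S'}(P)$. Thus $P/K_{S'}(P)$ is an infinite
quotient of $P/K_S(P)$. But all proper quotients of $\Z$ and $D_\infty$ are
finite.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Write $r(v)$ for the rank of $G_v/\tilde G_v$. By proposition \ref{isolated}, the
edges we collapse are exactly those which are not universally elliptic, and they
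are pairwise disjoint. Their endpoints satisfy $r(v)=0$, so are not expanded.
Call $\Lambda$ the resulting decomposition.

Let $v$ be a vertex of $\Gamma$ lying on no collapsed edge. The edges adjacent to
$v$ are universally elliptic. So if $G_v$ is not elliptic in a $G$-tree $S$, then
$K_S(G_v)$ is a hyperplane containing $\tilde G_v$, by lemma \ref{axis}. If
$r(v)=0$ there is no such hyperplane, and $G_v$ is universally elliptic. If
$r(v)=1$ there is exactly one, which is therefore universally elliptic. It is the
group of the vertex and of the loop created by the expansion. This shows that
$\Lambda$ is universally elliptic.

Now let $S$ be a universally elliptic $G$-tree, and suppose that a vertex group
$P$ of $\Lambda$ is not elliptic in $S$. By the previous paragraph, either
$P=G_v$ with $r(v)\geq2$, or $P=\Pi_e$ for a collapsed edge $e$. The group
$K=K_S(P)$ fixes an edge of $S$, so it is universally elliptic. By lemma
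\ref{kernel}, $K=K_{S'}(P)$ for every $G$-tree $S'$ in which $P$ is not elliptic.

If $P=G_v$, then two distinct hyperplanes contain $\tilde G_v$. Expanding $v$
over each of them shows that both equal $K$. If $P=\Pi_e$, taking $S'=T$ gives
$G_e=K$, so $e$ is universally elliptic. In both cases we have a contradiction.
\end{proof}

A collapse never creates a new vertex to expand. Indeed, in sections \ref{sec22}
and \ref{sec11} the adjacent edge groups lie in a normal subgroup $H$ such that
$\Pi_e/H$ is virtually $\Z^2$. The proof also identifies the rigid, that is,
universally elliptic, vertex groups of $\Lambda$: they are those which are abelian
and virtually generated by the adjacent edge groups.

\begin{proof}[Proof of corollary \ref{polycyclic}]
Apply theorems \ref{main} and \ref{explicit} to a graph with a single edge. No
vertex is expanded. A $2-2$ edge is always collapsed, by lemma \ref{test} with
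$E$ trivial, and a loop is collapsed exactly in cases (a) and (b).
\end{proof}

\begin{proof}[Proof of corollary \ref{bounded}]
Let $\Lambda'$ be the given JSJ decomposition. The edges that remain are
universally elliptic. Call a $G$-tree an $n$-tree if its edge stabilizers have
rank $\leq n$. Let $S$ be an $n$-tree whose edge stabilizers are elliptic in all
$n$-trees.

Suppose that a vertex group $P$ of $\Lambda$ is not elliptic in $S$. As above,
$P=G_v$ with $r(v)\geq2$, or $P=\Pi_e$. In each case $P$ has two actions on lines,
with distinct kernels $K_1$ and $K_2$, each given by a subgraph of a
decomposition of $G$. For $G_v$ take two expansions, and for $\Pi_e$ take $e$
itself and the subgraph built in lemma \ref{criterion}. Collapsing all edges
outside these subgraphs gives $G$-trees $S_1,S_2$, where the edge stabilizers of
$S_i$ are conjugate to $K_i=K_{S_i}(P)$. The ranks of $K_1$, $K_2$ and $K_S(P)$
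are all one less than the Hirsch length of $P$. So $S_1$ and $S_2$ are $n$-trees,
and lemma \ref{kernel} gives $K_1=K_S(P)=K_2$, a contradiction.

The vertex groups of $\Lambda'$ are elliptic in $\Lambda$, hence in $S$. So there
is an equivariant map from the vertices of the tree of $\Lambda'$ to those of
$S$. A group of rank $>n$ fixes at most one vertex of $S$, so the two endpoints
of a collapsed edge have the same image. The map descends to the collapsed tree,
whose vertex stabilizers are therefore elliptic in $S$.
\end{proof}

\section{Construction of the JSJ decomposition}\label{secalgo}

\begin{theorem}
There is an algorithm which takes a \vGBS{} decomposition, with its inclusion maps
given by integer matrices, and returns an abelian JSJ decomposition of its
fundamental group.
\end{theorem}

\begin{proof}
Using Smith normal forms, we can reduce the graph, perform the expansions, and
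list the $1-1$ loops and $2-2$ edges. It remains to decide which of these to
collapse. For a $2-2$ edge $e$, check whether the adjacent edge groups lie in
$G_e$. If they do not, $e$ is universally elliptic by theorem \ref{explicit}. If
they do, apply lemma \ref{test} to the group they generate.

Consider a $1-1$ loop with group $A=\Z^n$ and modulus $\varphi$, and let
$E\subset A$ be generated by the adjacent edge groups. By Minkowski's lemma
\cite{Mi}, reduction modulo $3$ is injective on finite subgroups of $GL_n(\Z)$.
So a matrix $M$ as in theorem \ref{explicit} has finite order if and only if
$M^N=Id$, where $N=|GL_n(\Z/3\Z)|$. For $(\varepsilon,k)=(1,N)$ and
$(\varepsilon,k)=(-1,2)$, compute
\[
L=E+(\varphi-\varepsilon\, Id)A
\qquad\text{and}\qquad
U=\ker(\varphi^k-Id).
\]
By theorem \ref{explicit}, the loop is collapsed if and only if, for one of the
two pairs, some hyperplane $H$ satisfies $L\subset H\subset U$. Since $A/U$ is
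torsion-free, such a hyperplane exists exactly when $L\subset U$ and
$\rk L\leq n-1\leq\rk U$. These conditions are decidable.
\end{proof}

\end{document}
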